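\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[all]{xy}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\newtheorem{fcor}[fthm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bB}{\mathbb B}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\af}{\mathrm{af}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lo}{\mathrm{loc}}
\newcommand{\ra}{\mathrm{rat}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\ev}{\mathtt{ev}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sB}{\mathscr B}
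\newcommand{\sC}{\mathscr C}
\newcommand{\sH}{\mathscr H}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bI}{\mathbf I}
\newcommand{\tI}{\mathtt I}
\newcommand{\lp}[1]{(\!(#1)\!)}
\newcommand{\pw}[1]{[\![#1]\!]}

\title{A birational proof of Kato's comparison of quantum, affine,\\
and semi-infinite $K$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kato's theorem, which identifies the Pontryagin
product on the equivariant $K$-group of an affine Grassmannian, the quantum
product on the equivariant $K$-group of a flag manifold, and the line bundle
twists on the equivariant $K$-group of a semi-infinite flag manifold,
compatibly with Schubert classes. The geometric part of the proof is one
birational map between spaces of rational curves, induced by the rank one
subgroup of the loop group attached to the affine simple root.
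\end{abstract}

\section*{Introduction}

Fix a complex simple algebraic group $G$, assumed simply connected, and a
maximal torus $H \subset G$. We consider three spaces attached to $G$: the flag
manifold $\sB$, the affine Grassmannian $\Gr$, and the semi-infinite flag
manifold $\bQ_G^\ra$.

Peterson \cite{Pet97} and Lam--Shimozono \cite{LS10} showed that the homology
ring of $\Gr$ and the quantum cohomology ring of $\sB$ agree after
localization. Lam--Li--Mihalcea--Shimozono \cite{LLMS} conjectured the same for
the Pontryagin ring $(K_H(\Gr),\odot)$ and the small quantum $K$-ring
$(qK_H(\sB),\star)$. Kato \cite{Kat25} proved this by comparing both rings with
a $K$-group of $\bQ_G^\ra$ derived from \cite{KNS}. His result consists of the
next three statements, and our purpose is to reprove all of them. Here $\sH$ is
the level zero nil-DAHA, $Q^\vee$ is the coroot lattice, and $\Xi(\la)$ is the
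tensor product with $\cO_{\bQ_G^\ra}(\la)$.

\begin{fthm}[Kato; $\doteq$ Theorem \ref{Phi}]\label{f1}
There is an embedding of $(\sH,Q^\vee)$-bimodules
$$\Phi : K_H(\Gr)_\lo \hookrightarrow K_H(\bQ_G^\ra)$$
that preserves Schubert classes, has dense image, and turns the Pontryagin
product into the tensor product.
\end{fthm}

\begin{fthm}[Kato; $\doteq$ Theorem \ref{Psi}]\label{f2}
There is an isomorphism of topological $K_H(\mathrm{pt})$-modules
$$\Psi : qK_H(\sB)_\lo \xrightarrow{\ \cong\ } K_H(\bQ_G^\ra)$$
that preserves Schubert classes, turns Novikov variables into right
translations, and turns the operator $[\cO_\sB(-\varpi_i)]\,\star$ into
$\Xi(-\varpi_i)$ for every fundamental weight $\varpi_i$.
\end{fthm}

\begin{fcor}[Kato; $\doteq$ Corollary \ref{triangle}]\label{f3}
The map $\psi = \Psi^{-1}\circ\Phi$ in the diagram
$$\xymatrix{
& K_H(\bQ_G^\ra) & \\
K_H(\Gr)_\lo \ar@{^{(}->}[rr]^{\psi} \ar@{^{(}->}[ru]^{\Phi} & &
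qK_H(\sB)_\lo \ar[lu]_{\Psi}^{\cong}}$$
is a ring isomorphism onto the subspace of Laurent polynomials in the Novikov
variables.
\end{fcor}

The proof in \cite{Kat25} uses the computation of the $J$-function
\cite{BF14}, the reconstruction theorem \cite{IMT}, and the normality of the
Richardson varieties of $\bQ_G^\ra$ \cite{Kat21}. It then shows, by a study of
transversal slices, that these varieties have rational singularities.
Chow--Leung \cite{CL} gave a second proof of the conjecture of \cite{LLMS},
which covers all $G/P$ and does not involve $\bQ_G^\ra$. They construct moduli
stacks of sections of $G/P$-fibrations parametrized by Bott--Samelson
varieties. They obtain multiplicativity from virtual localization and
degeneration, and the images of Schubert classes from a Bia{\l}ynicki-Birula
theorem for stacks.

We need none of these tools. We deduce Kato's result from the following
formula, in which $\vt$ is the highest root, the Weyl group acts on $qK_H(\sB)$
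by left translations, and $\cO^{wt_\beta} := Q^\beta[\cO_{\sB(w)}]$.

\begin{fthm}[$\doteq$ Theorem \ref{key}]\label{f4}
Let the affine simple reflection $s_0$ act on $qK_H(\sB)_\lo$ by
$$s_0(a) := \bigl(e^{\vt} + (1-e^{\vt})\,\cO^{s_0}\bigr)\star s_\vt(a).$$
Then the Demazure operator $(1-e^{-\vt})^{-1}(1-e^{-\vt}s_0)$ sends
$\cO^{wt_\beta}$ to $\cO^{s_0wt_\beta}$ if $w^{-1}\vt>0$, and fixes it
otherwise.
\end{fthm}

Two observations prove Theorem \ref{f4}. First, three-point invariants are
computed on Gromov--Witten varieties, which have rational singularities by a
transversality argument \cite{BCMP}. We may therefore replace these varieties
by any smooth birational models. Evaluating maps at finitely many points gives
models on which the rank one group of the affine simple root, or its Borel
subgroup, acts. This proves a Demazure recursion, but only against half of the
opposite Schubert classes. Second, this half suffices, because these classes
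and their $s_\vt$-translates have no common annihilator.

Several ingredients come from earlier work. The birational map that we use
appears, for quasi-map spaces, as the inflation map of
\cite[Proposition 4.39]{Kat21} and \cite[\S4]{Kat25}, and it is related to the
first step of the Bott--Samelson families of \cite{CL}. The affine Weyl group
action on quantum cohomology goes back to Peterson (see \cite{LS10}, and
\cite{GMP} for a construction by Seidel operators). For $SL(n)$, the operator
of Theorem \ref{f4} is written down in \cite[\S5.4]{IINY}, in the context of
Kato's isomorphism. The comparison of two operators on a cyclic vector in
\S\ref{sec:si} is Kato's idea. Our contribution is the direct proof of Theorem
\ref{f4} and its use as the starting point.

Section 1 states the results we quote, all of which are independent of
\cite{Kat25}. Section 2 proves Theorem \ref{f4}. Section 3 deduces the
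conjecture of \cite{LLMS}, without using $\bQ_G^\ra$. Section 4 completes the
proofs of Theorems \ref{f1} and \ref{f2} and Corollary \ref{f3}.

Two intermediate results of \cite{Kat25} have an interest of their own: the
rationality of the singularities of the Richardson varieties of $\bQ_G^\ra$,
and the description of the $q$-shift operators. Our argument bypasses them and
does not reprove them.

\section{Preliminaries}

Varieties are irreducible and defined over $\C$, and $K$-groups have complex
coefficients. Our normalizations are those of \cite{Kat25}.

\subsection{Root systems and Weyl groups}

Let $B,B^- \supset H$ be opposite Borel subgroups, and let $N^-$ be the
unipotent radical of $B^-$. We write $W$, $P$, $\Delta$, $\Delta_+$ for the
Weyl group, the weight lattice, the roots, and the roots of $B$. Let
$\al_i,\varpi_i,s_i$ ($i\in\tI$) be the simple roots, fundamental weights and
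simple reflections, and put $\rho=\sum_i\varpi_i$. We order $Q^\vee$ by the
monoid $Q^\vee_+$ spanned by the simple coroots. The group algebra
$\C P=K_H(\mathrm{pt})$ has fraction field $\C(P)$.

The group $W_\af=W\ltimes Q^\vee$ is generated by the $s_i$ with
$i\in\tI_\af=\tI\sqcup\{0\}$, where
$s_0=s_\vt t_{-\vt^\vee}=t_{\vt^\vee}s_\vt$. It acts on $P\oplus\Z\delta$ by
$wt_\beta(\la)=w\la-\langle\beta,\la\rangle\delta$, fixing $\delta$. The affine
simple roots are $a_i=\al_i$ ($i\in\tI$) and $a_0=\delta-\vt$. We put
$\al_0:=-\vt$, and we let $W_\af$ act on $\C P$ through $W$. For $x=wt_\beta$
and $i\in\tI_\af$, define
$$s_i*x:=\begin{cases}s_ix&(w^{-1}\al_i<0),\\ x&(w^{-1}\al_i>0).\end{cases}$$

The set $W_\af^-$ of minimal representatives of $W_\af/W$ consists of the
elements that send $\Delta_+$ to positive affine roots. It contains $wt_\beta$
whenever $w\in W$ and $\beta$ lies in
$Q^\vee_<:=\{\beta\mid\langle\beta,\al_i\rangle<0 \text{ for all } i\in\tI\}$.

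\begin{lem}\label{orders}
Let $x\in W_\af^-$ and $i\in\tI_\af$. Then $s_i*x=s_ix$ if and only if
$x<s_ix\in W_\af^-$. In particular, every element of $W_\af^-$ is obtained from
$e$ by a sequence of operations $s_i*$.
\end{lem}

\begin{proof}
Write $x=wt_\beta$ and $x^{-1}a_i=\gamma+n\delta$, where $\gamma=w^{-1}\al_i$.
The root $x\gamma=a_i-n\delta$ has the same sign as $\gamma$, so $\gamma<0$ if
and only if $n>0$. On the other hand, $x<s_ix$ means $x^{-1}a_i>0$, and
$s_ix\in W_\af^-$ means $x^{-1}a_i\notin\Delta_+$. These two conditions
together also say $n>0$. For the last assertion, read a reduced word from the
right.
\end{proof}

\subsection{Demazure operators}

Let $M$ be a torsion-free $\C P$-module with additive operators $s_i$ such that
$s_i(fm)=s_i(f)s_i(m)$ for $f\in\C P$. On $\C(P)\otimes_{\C P}M$ we put
\begin{equation}\label{Ds}
D_i:=\frac{1}{1-e^{\al_i}}(1-e^{\al_i}s_i),\qquad\text{so that}\qquad
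s_i=e^{-\al_i}+(1-e^{-\al_i})D_i.
\end{equation}
These operators satisfy
\begin{equation}\label{Leib}
D_i(fm)=\frac{f-s_i(f)}{1-e^{\al_i}}\,m+s_i(f)D_i(m).
\end{equation}
The level zero nil-DAHA $\sH$ is generated by $\C P$ and $D_i$ ($i\in\tI_\af$),
subject to (\ref{Leib}), $D_i^2=D_i$, and the braid relations.

We realize $\sB$ as $G/B^-$, with $H$-fixed points $p_w=wB^-$. Put
$\sB(w)=\overline{Bp_w}$, of codimension $\ell(w)$, and
$\sB^\op(w)=\overline{B^-p_w}$. Let $\cO_\sB(\la)$ be the $G$-equivariant line
bundle with weight $\la$ at $p_e$. The highest weight section of
$\cO_\sB(\varpi_i)$ has divisor $\sB(s_i)$, so
\begin{equation}\label{div}
[\cO_\sB(-\varpi_i)]=e^{-\varpi_i}\bigl(1-[\cO_{\sB(s_i)}]\bigr).
\end{equation}
Left translation defines an action of $W$ on $K_H(\sB)$, with
$(wa)|_{p_{wv}}=w(a|_{p_v})$. It fixes each $[\cO_\sB(\la)]$. For a root $\al$,
consider the idempotent operator
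$$\partial_\al:=\frac{1}{1-e^{\al}}(1-e^\al s_\al).$$
Let $U_\al=\{u_\al(c)\}_{c\in\C}$ be the root subgroup, let $B_\al=HU_\al$, and
let $L_\al$ be the group generated by $H$ and $U_{\pm\al}$.

By a \emph{model} we mean a complete $H$-variety $V$ with rational
singularities, together with an $H$-equivariant morphism $p:V\to\sB$. We put
$[V]:=p_*[\cO_V]\in K_H(\sB)$ and $[\emptyset]:=0$. The following is standard.

\begin{lem}\label{model}
\begin{enumerate}
\item If two models $V,V'$ are $H$-equivariantly birational over $\sB$, then
$[V]=[V']$.
\item If $V$ and $p$ are $B_\al$-equivariant, then
$[L_\al\times^{B_\al}V]=\partial_\al[V]$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Take an equivariant resolution \cite{Vil} of the closure of the graph. The
derived direct images of its structure sheaf are $\cO_V$ and $\cO_{V'}$
\cite[Theorem 5.10]{KM}.

2) Let $o$ be the base point of $L_\al/B_\al\cong\P^1$, and let $o'=s_\al o$.
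Restriction to $o$ and $o'$ shows that
$(1-e^\al)[\cO_{\P^1}]=[\cO_o]-e^\al[\cO_{o'}]$. Pull this back along the flat
map $L_\al\times^{B_\al}V\to\P^1$, and push it forward to $\sB$. The two fibers
contribute $[V]$ and $s_\al[V]$.
\end{proof}

Schubert varieties have rational singularities, and
$L_{\al_i}\times^{B_{\al_i}}\sB(w)\to\sB(s_iw)$ is birational if $s_iw<w$.
Since $\partial_{\al_i}$ is idempotent, we recover the familiar rule
\begin{equation}\label{finite}
\partial_{\al_i}[\cO_{\sB(w)}]=[\cO_{\sB(s_i*w)}]\qquad(i\in\tI,\ w\in W).
\end{equation}

\subsection{Affine Grassmannians}

Let $\bI\subset G\pw z$ be the preimage of $B$ under $z\mapsto0$. The closures
$\Gr_x$ of the $\bI$-orbits in $\Gr=G\lp z/G\pw z$ are indexed by
$x\in W_\af^-$, and the classes $[\cO_{\Gr_x}]$ form a $\C P$-basis of
$K_H(\Gr)$. Let $\sC=\bigoplus_{\beta\in Q^\vee}\C(P)\tau^\beta$ be the group
algebra of $Q^\vee$ over $\C(P)$. The group $W_\af$ acts on it by
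$$w(f\tau^\beta)=w(f)\tau^{w\beta}\quad(w\in W),\qquad
s_0(\xi)=\tau^{\vt^\vee}s_\vt(\xi),$$
and $\sH$ acts by (\ref{Ds}).

\begin{thm}[\cite{KK}, {\cite[\S5]{LSS}}; see also {\cite[\S3]{LLMS}}]\label{LSS}
Localization to the $H$-fixed points identifies $(K_H(\Gr),\odot)$ with a
$\C P$-subalgebra of $\sC$ such that $\C(P)\otimes_{\C P}K_H(\Gr)=\sC$. We have
$[\cO_{\Gr_e}]=1$, and
$$D_i[\cO_{\Gr_x}]=\begin{cases}[\cO_{\Gr_{s_ix}}]&(x<s_ix\in W_\af^-),\\
[\cO_{\Gr_x}]&(\text{otherwise}).\end{cases}$$
\end{thm}

The characters in \cite{LSS,LLMS} differ from ours by $e^\la\mapsto e^{-\la}$.

\subsection{Quantum $K$-groups}

A map $f:\P^1\to\sB$ has degree $\beta\in Q^\vee_+$ if
$\deg f^*\cO_\sB(\la)=\langle\beta,\la\rangle$ for all $\la$. Let $M_\beta$ be
the space of genus zero stable maps of degree $\beta$ with three marked points,
which we name $0,\infty,1$ \cite{FP}. It contains the space of maps
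$\P^1\to\sB$ of degree $\beta$ as a dense open subset. For $u,v\in W$, put
\begin{align*}
M_\beta(u,v)&:=\ev_0^{-1}(\sB(u))\cap\ev_\infty^{-1}(\sB^\op(v))\subset M_\beta,\\
\Mor_\beta(u,v)&:=\{f:\P^1\to\sB\text{ of degree }\beta\mid
f(0)\in Bp_u,\ f(\infty)\in B^-p_v\}.
\end{align*}
Both are empty if $\beta\notin Q^\vee_+$.

\begin{thm}[{\cite[Corollaries 3.1 and 3.3]{BCMP}}]\label{BCMP}
The scheme $M_\beta(u,v)$ is either empty or a variety with rational
singularities.
\end{thm}

We regard it as a model by means of $\ev_1$. A general pair of translates of
$\sB(u)$ and $\sB^\op(v)$ is carried back to this pair by a single element of
$G$. Hence Kleiman's theorem \cite{Kle} shows that $M_\beta(u,v)$ has the
expected codimension and that $\Mor_\beta(u,v)$ is open and dense in it. As
$M_\beta$ and the Schubert varieties are Cohen--Macaulay, it follows that
\begin{equation}\label{trans}
[\cO_{M_\beta(u,v)}]=\ev_0^*[\cO_{\sB(u)}]\cdot\ev_\infty^*[\cO_{\sB^\op(v)}].
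\end{equation}

Put $qK_H(\sB)=K_H(\sB)\pw{Q^\vee_+}$, with Novikov monomials $Q^\beta$.
Inverting these monomials in $qK_H(\sB)$ and in $\C P\pw{Q^\vee_+}$ gives a
module $qK_H(\sB)_\lo$ over a ring $\Lambda$. We write
$$\cO^x:=Q^\beta[\cO_{\sB(w)}]\qquad(x=wt_\beta\in W_\af).$$
Thus $\{\cO^w\}_{w\in W}$ is a $\Lambda$-basis of $qK_H(\sB)_\lo$. Define a
$\Lambda$-bilinear operation on this module by
$$\Gamma(a,b):=\sum_{\beta\in Q^\vee_+}Q^\beta\,
(\ev_1)_*(\ev_0^*a\cdot\ev_\infty^*b)\qquad(a,b\in K_H(\sB)),$$
where the $\beta$-th term is computed on $M_\beta$. The operator
$\mathsf T:=\Gamma(\,\cdot\,,1)$ is the identity modulo the Novikov variables,
so it is invertible. The three-point function is
$\langle a,b,c\rangle=\chi(\Gamma(a,b)\cdot c)$, and the quantum metric is
$\langle a,c\rangle=\langle a,1,c\rangle$. Hence the definition
$\langle a\star b,c\rangle=\langle a,b,c\rangle$ of the quantum product reads
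\begin{equation}\label{star}
a\star b=\mathsf T^{-1}\Gamma(a,b).
\end{equation}
By Givental and Lee \cite{Giv,Lee}, $\star$ is commutative and associative with
unit $1$, and it reduces to the ordinary product modulo the Novikov variables.

Let $W$ act on $qK_H(\sB)_\lo$ through $K_H(\sB)$, fixing each $Q^\beta$. The
evaluation maps are $G$-equivariant, so $\Gamma(wa,wb)=w\Gamma(a,b)$. Therefore
$\mathsf T$ commutes with $W$, and $W$ acts by automorphisms of $\star$
(cf.\ \cite{MNS}).

\subsection{Semi-infinite flag manifolds}\label{subsec:si}

This subsection is used only in \S\ref{sec:si}. The $\bI$-orbit closures
$\bQ_G(x)$ in $\bQ_G^\ra=G\lp z/HN^-\lp z$ are indexed by $x\in W_\af$. As in
\cite{Kat25}, the group $K_H(\bQ_G^\ra)$ consists of the formal sums
$$\sum_{x=wt_\beta}f_x[\cO_{\bQ_G(x)}]\qquad(f_x\in\C P)$$
in which $\beta$ is bounded below, and $K_H(\bQ_G)$ consists of those with
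$\beta\ge0$. All operators act on such sums term by term, and density refers to
coefficientwise convergence. The lattice $Q^\vee$ acts on the right by
$x\mapsto xt_\beta$. The operators $D_j$ ($j\in\tI_\af$) are given by
(\ref{Leib}) and $D_j[\cO_{\bQ_G(x)}]=[\cO_{\bQ_G(s_j*x)}]$. The twist
$\Xi(\la)$ is obtained by expanding $[\cO_{\bQ_G(x)}(\la)]$ into Schubert
classes in the group $K_{\Gm\ltimes\bI}(\bQ_G^\ra)$ of \cite{KNS}, and then
setting $q=e^\delta$ equal to $1$. We now recall these expansions from
\cite[\S\S2--3]{KNS}.

Draw an arrow $x\to s_ax$, for a real affine root $a$, whenever it raises the
function $wt_\beta\mapsto\ell(w)+2\langle\beta,\rho\rangle$ by one. The arrows
generate a partial order $\preceq$ on $W_\af$. Since
$\ell(s_\al)\le2\langle\al^\vee,\rho\rangle-1$ for $\al\in\Delta_+$, every
arrow has the form $wt_\beta\to ws_\al t_{\beta+m\al^\vee}$ with
$\al\in\Delta_+$ and $m\in\{0,1\}$. This gives:
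\begin{itemize}
\item[(O1)] intervals are finite, and $wt_\beta\preceq w't_{\beta'}$ implies
$\beta\le\beta'$;
\item[(O2)] the arrows leaving $e$ are $e\to s_j$ ($j\in\tI$);
\item[(O3)] $s_j\prec t_{\al_j^\vee}$ for $j\in\tI$, and
$wt_\beta\preceq w't_{\beta'}$ whenever $w\le w'$ and $\beta\le\beta'$.
\end{itemize}
For (O3), note that Bruhat covers give arrows, and that two arrows lead from
$wt_\beta$ to $wt_{\beta+\al_j^\vee}$, through either $ws_jt_\beta$ or
$ws_jt_{\beta+\al_j^\vee}$.

Fix $i\in\tI$, and let $\Delta_J,W_J,Q_J^\vee$ be the roots, Weyl group and
coroot lattice of $J=\tI\setminus\{i\}$. Let $(W^J)_\af$ be the set of elements
of $W_\af$ that keep all positive roots in $\Delta_J+\Z\delta$ positive. It is
a set of representatives of $W_\af/(W_J\ltimes Q^\vee_J)$, and we write
$\Pi:W_\af\to(W^J)_\af$ for the projection. It is ordered by the arrows between
its elements. A \emph{path} (a semi-infinite LS path of shape $\varpi_i$) is a
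datum
$$\eta=(y_1\succ\cdots\succ y_s;\ 0=c_0<\cdots<c_s=1),\qquad
y_k\in(W^J)_\af,\ c_k\in\mathbb Q,$$
such that for each $1\le k<s$ one can go from $y_{k+1}$ to $y_k$ by arrows
$y\to s_ay$ of $(W^J)_\af$ with $c_k\langle a^\vee,y\varpi_i\rangle\in\Z$. Its
weight is $\mathrm{wt}(\eta)=\sum_k(c_k-c_{k-1})y_k\varpi_i\in P\oplus\Z\delta$.

For $x\in W_\af$, let $\bB_x$ be the set of paths with $y_s\succeq\Pi(x)$. For
$\eta\in\bB_x$, put
\begin{equation}\label{lift}
x_{s+1}:=x,\qquad x_k:=\min\{x'\succeq x_{k+1}\mid\Pi(x')=y_k\},\qquad
\iota(\eta,x):=x_1.
\end{equation}
These minima exist by \cite[\S2.2]{KNS}.

\begin{thm}[\cite{KNS}, \cite{Kat18}]\label{KNS}
In $K_{\Gm\ltimes\bI}(\bQ_G^\ra)$, expansions into Schubert classes are unique,
and the following hold.
\begin{enumerate}
\item For $x\succeq e$, we have $[\cO_{\bQ_G(x)}(\varpi_i)]=
\sum_{\eta\in\bB_x}e^{\mathrm{wt}(\eta)}[\cO_{\bQ_G(\iota(\eta,x))}]$.
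\item Right translation by $t_\beta$ sends $[\cO_{\bQ_G(x)}(\la)]$ to
$q^{\langle\beta,\la\rangle}[\cO_{\bQ_G(xt_\beta)}(\la)]$.
\item There are operators $D_j$ $(j\in\tI_\af)$ such that
$D_j[\cO_{\bQ_G(x)}(\la)]=[\cO_{\bQ_G(s_j*x)}(\la)]$. They act term by term,
and they satisfy $(\ref{Leib})$ with $a_j$ in place of $\al_j$ and with $W_\af$
acting on $P\oplus\Z\delta$.
\end{enumerate}
\end{thm}

Part 1) is the Pieri--Chevalley formula \cite[Theorem 5.13]{KNS}; the line
bundles there are labelled by $-w_0\la$ in place of $\la$. The rest is in
\cite[\S\S5--6]{KNS} and \cite[Theorem A]{Kat18}; see \cite[\S2]{Orr} for an
exposition.

\section{The affine reflection on the quantum $K$-group}

The reflections $s_i$ ($i\in\tI$) already act on $qK_H(\sB)_\lo$. We add the
operator
\begin{equation}\label{s0}
s_0(a):=\sigma\star s_\vt(a),\qquad\text{where}\quad
\sigma:=e^\vt+(1-e^\vt)\,\cO^{s_0},
\end{equation}
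and we define $D_i$ ($i\in\tI_\af$) by (\ref{Ds}). No relations involving $s_0$
are assumed.

\begin{thm}\label{key}
We have $D_i\,\cO^x=\cO^{s_i*x}$ for all $i\in\tI_\af$ and $x\in W_\af$.
\end{thm}

For $i\ne0$ this is (\ref{finite}). We prove the case $i=0$ in
\S\ref{subsec:pf}.

\subsection{Loops and rational curves}

For $x=wt_\beta$, put $\dot x=\dot wz^{-\beta}\in G[z^{\pm1}]$, where
$\dot w\in N_G(H)$ lifts $w$. Let $\bI^-\subset G\pw{z^{-1}}$ be the preimage
of $B^-$ under $z\mapsto\infty$. The Iwasawa and Bruhat decompositions give
$$G\lp z=\bigsqcup_{x\in W_\af}\bI\,\dot x\,N^-\lp z,\qquad
G\lp{z^{-1}}=\bigsqcup_{y\in W_\af}\bI^-\dot y\,N^-\lp{z^{-1}}.$$
A loop $\phi\in G[z^{\pm1}]$ lies in one piece of each, and we call the
resulting pair $(x,y)$ its \emph{type}. Let $f_\phi:\P^1\to\sB$ be the map
extending $z\mapsto\phi(z)p_e$. For $x=ut_\beta$ and $y=vt_\gamma$, we write
$$M(x,y):=M_{\gamma-\beta}(u,v),\qquad\Mor(x,y):=\Mor_{\gamma-\beta}(u,v).$$

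\begin{lem}\label{loops}
We have $\Mor(x,y)=\{f_\phi\mid\phi\text{ has type }(x,y)\}$.
\end{lem}

\begin{proof}
Let $\phi$ have type $(x,y)$, and write $\phi=g\dot xn$ with $g\in\bI$ and
$n\in N^-\lp z$. Then $f_\phi(0)=g(0)p_u\in Bp_u$. Let $m$ be a nonzero vector
in the fiber of $\cO_\sB(\la)$ at $p_e$. Then $\phi m$ is a nowhere vanishing
section of $f_\phi^*\cO_\sB(\la)$ over $\C^\times$. It equals
$z^{-\langle\beta,\la\rangle}g\dot um$, so its order at $0$ is
$-\langle\beta,\la\rangle$. In the same way, $f_\phi(\infty)\in B^-p_v$ and the
order at $\infty$ is $\langle\gamma,\la\rangle$. Thus $f_\phi$ has degree
$\gamma-\beta$ and lies in $\Mor(x,y)$.

Conversely, any $f\in\Mor(x,y)$ equals $f_\phi$ for some $\phi$, because
$B^-$-bundles on $\C^\times$ are trivial. By the above, $\phi$ has type
$(xt_\kappa,yt_\kappa)$ for some $\kappa\in Q^\vee$. Then $\phi z^\kappa$ has
type $(x,y)$ and defines the same map.
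\end{proof}

Let $S\subset G[z^{\pm1}]$ be the group generated by $H$ and
$$U^+:=\{u_{-\vt}(cz)\}_{c\in\C},\qquad U^-:=\{u_\vt(cz^{-1})\}_{c\in\C}.$$
It is the conjugate of $L_{-\vt}$ by $z^{-\vt^\vee/2}$. It contains $\dot s_0$,
and $S^\pm:=HU^\pm$ are opposite Borel subgroups of it. Evaluation at $z=1$
identifies $(S,S^+)$ with $(L_{-\vt},B_{-\vt})$.

In the next two statements we fix
\begin{equation}\label{hyp}
x=ut_\beta\quad\text{and}\quad y=vt_\gamma\qquad\text{with}\qquad
u^{-1}\vt>0,\quad v^{-1}\vt>0.
\end{equation}

\begin{lem}\label{rank1}
Let $\phi$ have type $(x,y)$ or $(s_0x,y)$. There are $h,k\in S$ such that, for
every $g\in S$, the type $(x',y')$ of $g\phi$ is given by
$$x'=\begin{cases}x&(g\in S^+h),\\ s_0x&(g\notin S^+h),\end{cases}\qquad
y'=\begin{cases}s_0y&(g\in S^-k),\\ y&(g\notin S^-k).\end{cases}$$
\end{lem}

\begin{proof}
The group $S$ is a Levi factor of the parahoric subgroup
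$\bI\sqcup\bI\dot s_0\bI$. So $\bI=\mathbf US^+$, where the pro-unipotent
radical $\mathbf U$ of this parahoric subgroup is normalized by $S$. Hence
$\phi\in\mathbf Uh^{-1}\dot xN^-\lp z$ for some $h\in S$, and then
$$g\phi\in\mathbf U\,gh^{-1}\,\dot x\,N^-\lp z.$$
We have $S=S^+\sqcup S^+\dot s_0U^+$, and $\dot x^{-1}U^+\dot x\subset N^-\lp z$
because $u^{-1}(-\vt)<0$. This determines $x'$. For $y'$, repeat the argument
with $(\bI^-,S^-,U^-,s_0y)$ in place of $(\bI,S^+,U^+,x)$, using
$(s_\vt v)^{-1}\vt<0$.
\end{proof}

\subsection{The birational recursion}

\begin{prop}\label{bir}
Under $(\ref{hyp})$, we have $[M(s_0x,y)]=\partial_{-\vt}[M(x,y)]$ in
$K_H(\sB)$.
\end{prop}

\begin{proof}
Put $X=\Mor(x,y)$ and $Y=\Mor(s_0x,y)$. They are disjoint, as their members
send $0$ to different Bruhat cells. Two maps from $\P^1$ to a projective space,
both of degree at most $d$, coincide if they agree at $2d+1$ points. So we can
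choose $z_1=1,z_2,\ldots,z_n\in\C^\times$ such that the $H$-equivariant
morphism
$$X\sqcup Y\longrightarrow\sB^n,\qquad f\mapsto(f(z_1),\ldots,f(z_n))$$
is injective. We view $X$ and $Y$ as subsets of $\sB^n$, with closures
$\overline X$ and $\overline Y$. Let $g\in S$ act on $\sB^n$ by
$(g(z_1),\ldots,g(z_n))$. This action is algebraic, and it sends the point
given by $f_\phi$ to the point given by $f_{g\phi}$.

No coset $S^+h$ is contained in a coset $S^-k$, so $S^+h\setminus S^-k$ is open
and dense in $S^+h$. If $\phi$ has type $(x,y)$, then in Lemma \ref{rank1} we
have $S^+h=S^+$ and $S^-k\cap S^-=\emptyset$. Therefore Lemmas \ref{loops} and
\ref{rank1} show:
\begin{itemize}
\item[(a)] if $f\in X$, then $gf\in X$ for general $g\in S^+$, and $gf\in Y$
for general $g\in S$;
\item[(b)] if $f\in Y$, then $gf\in X$ for some $g\in S$;
\item[(c)] if $f\in X$ and $1\ne g\in U^-$, then $gf\in Y$.
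\end{itemize}
In particular, if one of $X,Y$ is empty then so is the other, and both sides of
the assertion vanish. Assume that they are nonempty. They are then irreducible
by Theorem \ref{BCMP}.

By (a), $\overline X$ is $S^+$-stable and $S\overline X\subset\overline Y$. So
the action defines a morphism
$$\mu:S\times^{S^+}\overline X\longrightarrow\overline Y,$$
which is dominant by (b). It is injective on $U^-\times X$: if $gf=g'f'$, then
$g'^{-1}gf\in X$, so $g=g'$ by (c). Since $U^-\times X$ contains a dense open
subset of the source and the characteristic is zero, $\mu$ is birational. For
the same reason, $X\to\overline X$ and $Y\to\overline Y$ are birational.

Let $V\to\overline X$ be an $S^+$-equivariant resolution, regarded as a model
through the first projection $\sB^n\to\sB$. This projection restricts to
$\ev_1$ on $X$ and $Y$, and it is equivariant for $S\cong L_{-\vt}$. Thus $V$
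is birational to $M(x,y)$, and $S\times^{S^+}V$ is birational to $M(s_0x,y)$,
both $H$-equivariantly and over $\sB$. Lemma \ref{model} gives
\[
[M(s_0x,y)]=[S\times^{S^+}V]=\partial_{-\vt}[V]=\partial_{-\vt}[M(x,y)].
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{key}}\label{subsec:pf}

Put $W^+=\{v\in W\mid v^{-1}\vt>0\}$ and $b_v=[\cO_{\sB^\op(v)}]$.

\begin{lem}\label{cancel}
If $a\in qK_H(\sB)_\lo$ satisfies $a\star b_v=a\star s_\vt(b_v)=0$ for all
$v\in W^+$, then $a=0$.
\end{lem}

\begin{proof}
Suppose that $a=\sum_\beta Q^\beta a_\beta\ne0$, and choose $\beta$ minimal
with $a_\beta\ne0$. Taking the coefficients of $Q^\beta$, we get
$a_\beta\cdot b_v=a_\beta\cdot s_\vt(b_v)=0$ in $K_H(\sB)$. As $p_v$ is a
smooth point of $\sB^\op(v)$, the restriction $b_v|_{p_v}$ is a product of
factors $1-e^\al$ with $\al\in\Delta$. So it is nonzero, and so is
$s_\vt(b_v)|_{p_{s_\vt v}}$. Since $W=W^+\sqcup s_\vt W^+$, the class $a_\beta$
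vanishes at every fixed point. Hence $a_\beta=0$, a contradiction.
\end{proof}

Now let $x\in W_\af$ be arbitrary, and let $v\in W^+$. By (\ref{trans}), we
have $\Gamma(\cO^x,b_v)=\sum_{\gamma\in Q^\vee}Q^\gamma[M(x,vt_\gamma)]$. We
claim that
$$\Gamma(\cO^{s_0*x},b_v)=\partial_{-\vt}\,\Gamma(\cO^x,b_v).$$
If $s_0*x=s_0x$, this is Proposition \ref{bir}. Otherwise the same proposition,
applied to $s_0x$, shows that $\Gamma(\cO^x,b_v)$ lies in the image of the
idempotent $\partial_{-\vt}$, and the claim follows again.

Apply $\mathsf T^{-1}$, which commutes with $\partial_{-\vt}$. By (\ref{star}),
we obtain $\cO^{s_0*x}\star b_v=\partial_{-\vt}(\cO^x\star b_v)$. Since $s_\vt$
is a ring automorphism, this says
\begin{equation}\label{half}
\sigma_x\star b_v=s_\vt(\cO^x)\star s_\vt(b_v),\qquad\text{where}\quad
\sigma_x:=e^\vt\cO^x+(1-e^\vt)\,\cO^{s_0*x}.
\end{equation}
We have $\sigma_e=\sigma$, so the case $x=e$ reads
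\begin{equation}\label{e}
\sigma\star b_v=s_\vt(b_v).
\end{equation}
Put $a=\sigma_x-\sigma\star s_\vt(\cO^x)$. Then $a\star b_v=0$ by (\ref{half})
and (\ref{e}). Using (\ref{e}) once more, we get
$a\star s_\vt(b_v)=\sigma\star a\star b_v=0$. So $a=0$ by Lemma \ref{cancel},
that is, $s_0(\cO^x)=\sigma_x$. By (\ref{Ds}), this means
$D_0\,\cO^x=\cO^{s_0*x}$. \qed

\subsection{Example: $G=SL(2)$}

Write $\al=\vt$, $s=s_\al$ and $Q=Q^{\al^\vee}$. Then
$\sigma=e^\al+(1-e^\al)Q^{-1}\cO^s$, and (\ref{finite}) gives
$e^\al s(\cO^s)=\cO^s+e^\al-1$. Since $s_0*s=s$, Theorem \ref{key} says
$\sigma\star s(\cO^s)=\cO^s$. This simplifies to $\cO^s\star s(\cO^s)=Q$, or
$$\cO^s\star\cO^s=e^\al Q+(1-e^\al)\,\cO^s,$$
which is the known relation in $qK_H(\P^1)$ (cf.\ \cite[\S2.4]{Kat25}).

\section{Comparison with the affine Grassmannian}

\begin{thm}\label{Pet}
The $\C P$-linear map
$$\psi:K_H(\Gr)\longrightarrow qK_H(\sB)_\lo,\qquad
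[\cO_{\Gr_x}]\mapsto\cO^x\quad(x\in W_\af^-)$$
is an injective ring homomorphism that commutes with $D_i$ for all
$i\in\tI_\af$.
\end{thm}

\begin{proof}
Clearly $\psi$ is injective and $\psi(1)=1$. Extend it $\C(P)$-linearly to
$\sC$. It commutes with $D_i$ on Schubert classes by Theorem \ref{LSS}, Lemma
\ref{orders} and Theorem \ref{key}, and hence everywhere by (\ref{Leib}). By
(\ref{Ds}), it commutes with every $s_i$, and in particular with $W$. So for
$\zeta\in\sC$ we have
$$\psi(\tau^{\vt^\vee}\zeta)=\psi(s_0s_\vt\zeta)=s_0s_\vt\psi(\zeta)
=\sigma\star\psi(\zeta).$$
Taking $\zeta=1$ gives $\psi(\tau^{\vt^\vee})=\sigma$. Thus $\tau^{\vt^\vee}$
belongs to
$$\{\xi\in\sC\mid\psi(\xi\zeta)=\psi(\xi)\star\psi(\zeta)
\text{ for all }\zeta\in\sC\},$$
which is a $W$-stable $\C(P)$-subalgebra of $\sC$. The orbit $W\vt^\vee$ is the
set of short coroots, which generates $Q^\vee$ as a monoid. Hence this
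subalgebra is all of $\sC$.
\end{proof}

For $\beta\in Q^\vee_<$ we have $\psi[\cO_{\Gr_{t_\beta}}]=Q^\beta$. By Theorem
\ref{Pet}, these classes form a multiplicative system in $K_H(\Gr)$, and
multiplication by them commutes with $\sH$. So the action of $\sH$ extends to
the localization $K_H(\Gr)_\lo$ at this system. Every element of $W_\af$ has
the form $wt_{\beta-\gamma}$ with $\beta,\gamma\in Q^\vee_<$. We obtain the
conjecture of \cite{LLMS}:

\begin{cor}\label{loc}
The map $\psi$ extends to a ring isomorphism
$$\psi:K_H(\Gr)_\lo\xrightarrow{\ \cong\ }
\bigoplus_{x\in W_\af}\C P\,\cO^x\subset qK_H(\sB)_\lo$$
that commutes with all $D_i$. For $w\in W$ and $\beta,\gamma\in Q^\vee_<$, it
sends $[\cO_{\Gr_{wt_\beta}}]\odot[\cO_{\Gr_{t_\gamma}}]^{-1}$ to
$Q^{\beta-\gamma}[\cO_{\sB(w)}]$. \qed
\end{cor}

In particular, for $i\in\tI$ and $\beta,\gamma\in Q^\vee_<$, the elements
$$\mathtt t_{\beta-\gamma}:=[\cO_{\Gr_{t_\beta}}]\odot[\cO_{\Gr_{t_\gamma}}]^{-1},
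\qquad\mathbf h_i:=[\cO_{\Gr_{s_it_\beta}}]\odot[\cO_{\Gr_{t_\beta}}]^{-1}$$
map to $Q^{\beta-\gamma}$ and $\cO^{s_i}$, so they depend only on
$\beta-\gamma$ and $i$, respectively. The lattice $Q^\vee$ acts on
$K_H(\Gr)_\lo$ through the elements $\mathtt t_\beta$.

The relations of $\sH$ now hold on finite combinations of the $\cO^x$. Since
the $D_i$ act term by term, $qK_H(\sB)_\lo$ is an $(\sH,Q^\vee)$-bimodule.

\section{Comparison with the semi-infinite flag manifold and consequences}
\label{sec:si}

\subsection{Twists by fundamental weights}

We fix $i\in\tI$ and use the notation of \S\ref{subsec:si}. The next two lemmas
also appear in \cite[\S1]{Kat25}, and the second is a special case of
\cite{NOS}. We derive both from Theorem \ref{KNS}; for the first, the argument
is the one in \cite{Kat25}.

\begin{lem}\label{Xi}
The operators $\Xi(\pm\varpi_i)$ are well-defined, mutually inverse
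automorphisms of $K_H(\bQ_G^\ra)$. They commute with $Q^\vee$ and with all
$D_j$.
\end{lem}

\begin{proof}
Fix $x\succeq e$ and $x'$. If $\iota(\eta,x)=x'$, then the elements $x_k$ of
(\ref{lift}) lie in the finite interval $[x,x']$, so there are finitely many
choices for $(y_1,\ldots,y_s)$. For an arrow $y\to s_ay$ of $(W^J)_\af$, the
integer $\langle a^\vee,y\varpi_i\rangle$ is bounded. It is nonzero because $y$
and $s_ay$ lie in different cosets. So the $c_k$ have bounded denominators, and
only finitely many $\eta$ satisfy $\iota(\eta,x)=x'$. For $x'=x$, the only such
path is $(\Pi(x);0,1)$.

By Theorem \ref{KNS} 1) and 2), the matrix of the twist by $\varpi_i$ is
therefore triangular for $\preceq$, with entries in $\Z[q^{\pm1}]P$ and
monomials on the diagonal. By (O1), its inverse, which is the matrix of the
twist by $-\varpi_i$, has the same form. So both matrices specialize at $q=1$,
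and they act on $K_H(\bQ_G^\ra)$ by (O1). The commutation relations are the
specializations of Theorem \ref{KNS} 2) and 3).
\end{proof}

\begin{lem}\label{divisor}
We have $\Xi(\varpi_i)\bigl([\cO_{\bQ_G(e)}]-[\cO_{\bQ_G(s_i)}]\bigr)
=e^{\varpi_i}[\cO_{\bQ_G(e)}]$.
\end{lem}

\begin{proof}
By (O2), the only arrow of $(W^J)_\af$ leaving $e$ is $e\to s_i$. Since
$\langle\al_i^\vee,\varpi_i\rangle=1$, it fails the integrality condition for
every $0<c_k<1$. Hence $\eta_0=(e;0,1)$ is the only path with $y_s=e$, and
$\bB_e=\{\eta_0\}\sqcup\bB_{s_i}$. In Theorem \ref{KNS} 1), the path $\eta_0$
contributes $e^{\varpi_i}[\cO_{\bQ_G(e)}]$. It remains to show that
$\iota(\eta,e)=\iota(\eta,s_i)$ for $\eta\in\bB_{s_i}$.

By (\ref{lift}), it suffices to check that $wt_\beta\succeq e$ and
$\Pi(wt_\beta)\ne e$ imply $wt_\beta\succeq s_i$. We have $\beta\ge0$ by (O1),
and we use (O3). If $w\notin W_J$, then $w\ge s_i$, so $wt_\beta\succeq s_i$.
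If $w\in W_J$, then $\beta\notin Q^\vee_J$, so $\beta\ge\al_i^\vee$ and
$wt_\beta\succeq t_{\al_i^\vee}\succ s_i$.
\end{proof}

\subsection{The maps $\Psi$ and $\Phi$}

\begin{thm}\label{Psi}
The map
$$\Psi:qK_H(\sB)_\lo\longrightarrow K_H(\bQ_G^\ra),\qquad
\sum_xf_x\,\cO^x\mapsto\sum_xf_x[\cO_{\bQ_G(x)}]$$
is an isomorphism of $(\sH,Q^\vee)$-bimodules. It maps $Q^\beta qK_H(\sB)$ onto
$K_H(\bQ_G)t_\beta$ for each $\beta\in Q^\vee$, and
$$\Psi\bigl([\cO_\sB(-\varpi_i)]\star a\bigr)=\Xi(-\varpi_i)\,\Psi(a)
\qquad(i\in\tI,\ a\in qK_H(\sB)_\lo).$$
\end{thm}

\begin{proof}
By construction, $\Psi$ is a $\C P$-linear bijection that turns $Q^\beta$ into
$t_\beta$, matches the indicated submodules, and preserves coefficientwise
convergence. It commutes with all $D_j$ by Theorem \ref{key} and (\ref{Leib}).
Only the last formula needs proof.

Put $L=[\cO_\sB(-\varpi_i)]$. This class is $W$-invariant, so $L\,\star$
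commutes with $W$ and, by (\ref{s0}), with $s_0$. Hence it commutes with all
$D_j$. By Lemma \ref{Xi}, the operator
$$E(a):=\Psi^{-1}\,\Xi(\varpi_i)\,\Psi(L\star a)$$
is $\Lambda$-linear and commutes with all $D_j$. We have $E(1)=1$ by
(\ref{div}) and Lemma \ref{divisor}. By Lemma \ref{orders} and Theorem
\ref{key}, it follows that $E$ fixes $\cO^x$ for every $x\in W_\af^-$. These
classes span $qK_H(\sB)_\lo$ over $\Lambda$, so $E$ is the identity.
\end{proof}

\begin{thm}\label{Phi}
The map $\Phi:=\Psi\circ\psi:K_H(\Gr)_\lo\to K_H(\bQ_G^\ra)$ is an embedding of
$(\sH,Q^\vee)$-bimodules, and $\Phi[\cO_{\Gr_x}]=[\cO_{\bQ_G(x)}]$ for
$x\in W_\af^-$. Its image is the dense subspace of finite combinations of
Schubert classes. It turns the Pontryagin product into the tensor product, in
the sense that
$$\Phi(\mathbf h_i\odot\xi)=\bigl(1-e^{\varpi_i}\Xi(-\varpi_i)\bigr)\Phi(\xi)
\qquad(i\in\tI,\ \xi\in K_H(\Gr)_\lo).$$
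\end{thm}

\begin{proof}
This follows from Corollary \ref{loc} and Theorem \ref{Psi}, since
$\psi(\mathbf h_i)=\cO^{s_i}=1-e^{\varpi_i}[\cO_\sB(-\varpi_i)]$ by
(\ref{div}).
\end{proof}

\subsection{Consequences}

\begin{cor}\label{triangle}
The composite $\Psi^{-1}\circ\Phi$ is a $\C P$-algebra isomorphism from
$K_H(\Gr)_\lo$ onto $\bigoplus_{w,\beta}\C P\,Q^\beta[\cO_{\sB(w)}]$. The group
$K_H(\bQ_G^\ra)$ has a ring structure, with unit $[\cO_{\bQ_G(e)}]$, for which
both $\Phi$ and $\Psi$ are ring homomorphisms.
\end{cor}

\begin{proof}
The composite is the map $\psi$ of Corollary \ref{loc}. For the second
assertion, transport $\star$ along $\Psi$.
\end{proof}

As observed in \cite{LLMS}, this includes the finiteness of the quantum product
of $\sB$ \cite{ACT,Kat25}: the image of $\psi$ is a subring, so each
$[\cO_{\sB(u)}]\star[\cO_{\sB(v)}]$ is a polynomial in the Novikov variables.

\end{document}
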